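\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}
\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\Head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\title{Sobolev Inequalities along the Ricci Flow\\ without Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent 1. Introduction\\
2. Raising the exponent in a $W^{1,p}$ Sobolev inequality\\
3. Nonlocal Sobolev inequalities by convexity and duality\\
4. Second order Sobolev inequalities\\
5. The Bochner formula and $W^{1,p}$ Sobolev inequalities

\section{Introduction}

\Head{Part A}\par\medskip

Let $g(t)$, $0\le t<T$, be a Ricci flow on a closed manifold of dimension
$n\ge3$, with initial metric $g_0$. Suppose that $T<\infty$, or that
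$-\Delta+\frac R4$ has positive first eigenvalue for $g_0$. R.~Ye [Y1] proved
that then
\begin{equation}\label{flow}
\|u\|_{\frac{2n}{n-2}}^2\le A_0\int_M\Big(|\nabla u|^2+\frac R4u^2\Big)
+B_0\int_Mu^2 ,
\end{equation}
with $A_0>0$ and $B_0\ge0$ independent of $t$. In [Y] he passed from
(\ref{flow}) to other exponents. That work rests on six theorems about a
fixed Riemannian manifold, numbered there A1, B1, B4, C1, D1 and E1. Its
principal line of argument goes from the $L^2$ Sobolev inequality to a
logarithmic Sobolev inequality, then to heat semigroup bounds, then by
interpolation to potential estimates, and finally by Riesz transform
estimates to $W^{1,p}$ Sobolev inequalities.

We prove all six theorems, with explicit constants, by raising exponents
with H\"older's inequality and lowering them by duality. No logarithmic
Sobolev inequality, ultracontractive bound, off-diagonal interpolation,
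maximal function or Riesz transform is used. The simplifications that we
claim over the known proofs are in Parts B, D and E. The argument for Part A
is classical, and Part C is a corollary of Part B.

Functions are real valued, and $W^{1,p}(M)$ consists of the $L^p$ functions
with weak gradient in $L^p$. Given $\mu$, we write
\[
p^*=\frac{\mu p}{\mu-p},\qquad p'=\frac p{p-1}.
\]
From Part B on we take $\mu>2$. (The statements of [Y] say $\mu>1$, but
the exponent $2^*$ in their hypotheses is positive and finite only for
$\mu>2$.) In the statements about the Ricci flow we assume (\ref{flow}), take
$\mu=n$ and put $\rho=(1+R_{\max}^+)^{1/2}$. There all quantities refer to
$g(t)$, and $C$ depends only on $n,p,A_0,B_0$ unless we say otherwise.

\Head{Theorem A1} {\it Let $(M,g)$ be any Riemannian manifold, possibly
with boundary, and let $1\le p_0<p<\mu$. Assume
\[
\|u\|_{p_0^*}\le\alpha\|\nabla u\|_{p_0}+\beta\|u\|_{p_0}
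\qquad\mbox{for all }u\in W^{1,p_0}(M).
\]
Then, with $\theta=p^*/p_0^*$,
\[
\|u\|_{p^*}\le\theta\alpha\|\nabla u\|_p+\beta\|u\|_p
\qquad\mbox{for all }u\in W^{1,p}(M).
\]}

Take $\mu=n$, $\alpha=A^{1/p_0}$ and $\beta=B^{1/p_0}vol(M)^{-1/n}$. This
gives [Y, Theorem A1] with $C_1=2^{p-1}\theta^pA^{p/p_0}$ and
$C_2=2^{p-1}B^{p/p_0}$. (The outer exponent in the hypothesis there is a
misprint for $(n-p_0)/n$.) The induction of [Y] is not needed. A single
substitution suffices, as is well known; see [H] and [BCLS].

\Head{Theorem A2} {\it Along the Ricci flow,
$\|u\|_{p^*}\le C(\|\nabla u\|_p+\rho\|u\|_p)$ for $2<p<n$.}

\Head{Part B}\par\medskip

Let $0\le\Psi\in L^\infty(M)$, and let $H=-\Delta+\Psi$ be the self-adjoint
operator of the closed form
\[
Q(u)=\int_M(|\nabla u|^2+\Psi u^2),\qquad u\in W^{1,2}(M).
\]
On a metrically complete manifold this is the operator of [Y], with the
Neumann condition on the boundary. As usual, $H^{-1/2}$ is defined on
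$L^p(M)$ by the integral (\ref{formulas}) below.

\Head{Theorem B1} {\it Let $(M,g)$ be any Riemannian manifold, possibly
with boundary. Assume $\|u\|_{2^*}^2\le A\,Q(u)$ for all $u\in W^{1,2}(M)$.
Let $1<p<\mu$ and $c_p=\frac12\max\{p^*,p'\}$. Then
\begin{equation}\label{B}
\|H^{-1/2}f\|_{p^*}\le c_p\sqrt A\,\|f\|_p\qquad\mbox{for all }f\in L^p(M).
\end{equation}
Moreover,
\begin{equation}\label{B'}
\|u\|_{p^*}\le c_p\sqrt A\,\|H^{1/2}u\|_p
\end{equation}
for all $u\in W^{1,2}(M)$, and for all $u$ in the domain of the $L^p$
closure of $H^{1/2}$.}

\medskip
In the compact and $p$-Bessel cases considered in [Y], $H^{1/2}$ acts on
$W^{1,p}(M)$ by continuous extension from $C_c^\infty(M)$, so (\ref{B'})
holds on $W^{1,p}(M)$. Thus we obtain [Y, Theorem B4]. Taking $\Psi=1$, with
$\max\{A,B\}$ in place of $A$, we obtain [Y, Theorem B1].

The estimate (\ref{B}) goes back to Varopoulos [V]. The shortest proofs we
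know first establish ultracontractivity of $e^{-tH}$. They then use either
the Marcinkiewicz theorem, as in [D, \S2.4], or Stein's maximal theorem, as
in [AB, \S2]. We simply repeat the proof of Theorem A1, replacing the chain
rule by the convexity inequality of C\'ordoba and C\'ordoba [CC]; for the
semigroup proof of that inequality see [CI] and [CM]. Its integrated form,
(\ref{iterated}) below, is the iterated inequality of Grigor'yan and
Verbitsky [GV]. The closest argument we know is in [GSV, \S4], where this
inequality is combined with H\"older's inequality and duality to prove
weighted bounds for Green operators. We have not seen it used to derive
(\ref{B}) from the case $p=2$.

\Head{Theorem B2} {\it Along the Ricci flow,
$\|u\|_{p^*}\le C\rho\,\|(-\Delta+1)^{1/2}u\|_p$ for $1<p<n$.}

\Head{Part C}\par

\Head{Theorem C1} {\it In the setting of Theorem B1, let $M$ be compact and
$1<p<\frac\mu2$. Then
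\[
\|u\|_{\frac{\mu p}{\mu-2p}}\le c_pc_{p^*}A\,\|-\Delta u+\Psi u\|_p
\]
for all $u\in W^{2,p}(M)$ with zero normal derivative on $\partial M$.}

\medskip
This is [Y, Theorem C1], with three slips in its printed statement
corrected. The sign of $\Delta$ is the one in the proof given there. The
boundary condition is necessary, since without it $-\Delta u+\Psi u=0$ has
nonzero solutions. Finally, the constant involves $\frac1{\mu-2p}$ rather
than $\frac1{\mu-p}$, since $W^{2,n/2}\not\subset L^\infty$ for $n\ge3$.

\Head{Theorem C2} {\it Let $\sigma\ge0$ and $R_{g_0}\ge-4\sigma$. Along the
Ricci flow,
$\|u\|_{\frac{np}{n-2p}}\le C\|-\Delta u+(\frac R4+\sigma+1)u\|_p$ for
$1<p<\frac n2$.}

\Head{Part D}\par\medskip

We now turn to the conventional $W^{1,p}$ inequalities. Assume that for some
$A>0$ and $B\ge0$
\begin{equation}\label{S}
\|u\|_{2^*}^2\le A\|\nabla u\|_2^2+B\|u\|_2^2
\qquad\mbox{for all }u\in C_c^\infty(M).
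\end{equation}

\Head{Theorem D1} {\it Let $(M,g)$ be complete and without boundary.
Assume (\ref{S}) and $Ric\ge-a^2g$ with $a\ge0$. Let $1<p<\mu$ and
$k=\lceil p'/4\rceil$. Then for all $u\in W^{1,p}(M)$
\begin{equation}\label{D}
\|u\|_{p^*}\le4k\Big(p^*\sqrt A\,\|\nabla u\|_p+\sqrt{Aa^2+B}\,\|u\|_p\Big).
\end{equation}}

This contains [Y, Theorem D1], which is proved there from the potential
estimate and Bakry's theorem on Riesz transforms [B]. A shorter known route
combines ultracontractivity, the pseudo-Poincar\'e inequality that follows
from semigroup gradient bounds [Le], and truncation [BCLS]. That route also
reaches $p=1$, which neither [Y] nor this paper does.

Our proof uses no semigroup and is independent of Part B. We multiply the
Bochner formula for a compactly supported function by a power of its energy
density, integrate by parts, and dualize. The multiplication is the familiar
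opening step of Moser's iteration for gradients (see e.g.\ [DWZ]), and the
duality pairing is the one in [Y, \S5]. Here one step is enough.

\Head{Theorem D2} {\it Let $\kappa\ge0$ satisfy $Ric\ge-\kappa^2g$ at time
$t$. Along the Ricci flow,
$\|u\|_{p^*}\le C(\|\nabla u\|_p+(\rho+\kappa)\|u\|_p)$ for $1<p<n$.}

\medskip
In [Y, Theorems D2, D3] the factor $\rho$ also multiplies the gradient term.

\Head{Part E}\par\medskip

The same computation handles integral curvature bounds, for which [Y] needs
a second Riesz transform theorem, due to X.-D.~Li [Li]. Let $Ric_{\min}$ be
the lowest eigenvalue of $Ric$. For $c\ge0$ and $\epsilon>0$ put
\[
V_0=\max\{0,-Ric_{\min}-c\},\qquad
\gamma=\Big(\int_MV_0^{\frac\mu2+\epsilon}\Big)^{\frac1{2\epsilon}}.
\]

\Head{Theorem E1} {\it Let $(M,g)$ be complete and without boundary. Assume
(\ref{S}) and $\gamma<\infty$. Let $1<p<\mu$ and $k=\lceil p'/4\rceil$. Then
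(\ref{D}) holds with}
\[
a=\sqrt c+(8kA)^{\frac\mu{4\epsilon}}\gamma .
\]

The case $\mu=n\ge3$, $1<p<2$ is [Y, Theorem E1]. In that case $p^*<6$, so
the constant has the dependence stated there.

\Head{Theorem E2} {\it Along the Ricci flow,
$\|u\|_{p^*}\le C(\|\nabla u\|_p+(\rho+\gamma)\|u\|_p)$ for $1<p<n$, where
$C$ also depends on $c$ and $\epsilon$.}

\section{Raising the exponent in a $W^{1,p}$ Sobolev inequality}

Let $1\le p_0<p<\mu$ and $\theta=p^*/p_0^*>1$. Since
$\frac{\theta-1}{p^*}=\frac1{p_0^*}-\frac1{p^*}=\frac1{p_0}-\frac1p$,
H\"older's inequality gives, for $u\ge0$,
\begin{equation}\label{holder}
\|u^{\theta-1}f\|_{p_0}\le\|u\|_{p^*}^{\theta-1}\|f\|_p,
\qquad\mbox{while}\qquad\|u^\theta\|_{p_0^*}=\|u\|_{p^*}^\theta .
\end{equation}

\Head{Proof of Theorem A1} Replacing $u$ by $\min\{|u|,j\}$ and letting
$j\to\infty$, we may assume that $u$ is nonnegative and bounded. Then
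$\|u\|_{p^*}<\infty$. By (\ref{holder}) with $f=u$ and $f=|\nabla u|$, we have
$u^\theta\in W^{1,p_0}(M)$, and the hypothesis applied to $u^\theta$ gives
\[
\|u\|_{p^*}^\theta\le\|u\|_{p^*}^{\theta-1}
\big(\theta\alpha\|\nabla u\|_p+\beta\|u\|_p\big).
\]
Now divide. \qed

The proof preserves compact support, so it also applies if $W^{1,p}(M)$ is
taken to be the closure of $C_c^\infty(M)$.

\Head{Proof of Theorem A2} By (\ref{flow}), the inequality (\ref{S}) holds
with
\begin{equation}\label{AB}
A=A_0,\qquad B=B_0+\tfrac14A_0R^+_{\max}\le C\rho^2 .
\end{equation}
Apply Theorem A1 with $p_0=2$, $\alpha=\sqrt A$ and $\beta=\sqrt B$. \qed

\section{Nonlocal Sobolev inequalities by convexity and duality}

We use two standard facts about $P_t=e^{-tH}$. First, since
$Q(\min\{u^+,1\})\le Q(u)$, the Beurling--Deny criterion shows that $P_t$ is
sub-Markovian: it preserves positivity and contracts each $L^q(M)$,
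$1\le q\le\infty$ [D, \S\S1.3--1.4]. In particular $P_t1\le1$. Second, by the
spectral theorem, $H^{1/2}$ has domain $W^{1,2}(M)$,
$\|H^{1/2}u\|_2^2=Q(u)$, and
\begin{equation}\label{formulas}
H^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-P_tu)\frac{dt}{t^{3/2}},\qquad
H^{-1/2}f=\frac1{\sqrt\pi}\int_0^\infty P_tf\,\frac{dt}{t^{1/2}} .
\end{equation}
These are improper integrals in $L^2(M)$, for $u$ and $f$ in the respective
domains. The operator $H$ is injective by the assumed Sobolev inequality.

\begin{lem}\label{convex}
If $u\in W^{1,2}(M)$ is bounded and nonnegative and $\theta>1$, then
$H^{1/2}(u^\theta)\le\theta u^{\theta-1}H^{1/2}u$ almost everywhere.
\end{lem}
\Pf For each constant $s\ge0$, convexity gives
$u^\theta\ge\theta s^{\theta-1}u-(\theta-1)s^\theta$. Hence
\[
P_t(u^\theta)\ge\theta s^{\theta-1}P_tu-(\theta-1)s^\theta .
\]
Outside one null set this holds for all rational $s$, and so for all $s$.
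Choosing $s=u(x)$ at the point $x$, we get
\[
u^\theta-P_t(u^\theta)\le\theta u^{\theta-1}(u-P_tu).
\]
Since $u^\theta\in W^{1,2}(M)$ and $u^{\theta-1}$ is bounded, we may
integrate this as in (\ref{formulas}). \qed

\Head{Proof of Theorem B1} Suppose first that $\Psi\ge\delta$ for some
$\delta>0$. Then $P_t$ has norm at most $e^{-\delta t}$ on each $L^q(M)$. By
(\ref{formulas}), $K=H^{-1/2}$ is bounded and symmetric on $L^2(M)$, preserves
positivity, and maps $X=L^1\cap L^\infty$ into $X\cap W^{1,2}$. For
$1<p<\mu$, let $N(p)\le\infty$ be the least constant such that
\[
\|Kf\|_{p^*}\le N(p)\|f\|_p\qquad\mbox{for all }f\in X .
\]
Since $|Kf|\le K|f|$, it is enough to test $f\ge0$. We make three
observations.

\medskip
(i) $N(2)\le\sqrt A$. Indeed, $\|Kf\|_{2^*}^2\le AQ(Kf)=A\|f\|_2^2$.

\medskip
(ii) $N(p)=N(\tilde p)$, where $\tilde p=(p^*)'$. Indeed, $\tilde p^{\,*}=p'$
and $K$ is symmetric, so both numbers are the least constant in
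$|\int_MhKf|\le N\|f\|_p\|h\|_{\tilde p}$ for $f,h\in X$.

\medskip
(iii) $N(p)\le\theta N(p_0)$ for $p_0<p$, where $\theta=p^*/p_0^*$. Indeed,
let $0\le f\in X$ and $u=Kf$. Applying $K$ to the inequality of Lemma
\ref{convex} gives
\begin{equation}\label{iterated}
u^\theta\le\theta K(u^{\theta-1}f).
\end{equation}
By (\ref{holder}),
$\|u\|_{p^*}^\theta\le\theta N(p_0)\|u\|_{p^*}^{\theta-1}\|f\|_p$. We may
divide, because $u\in X$.

\medskip
Let $q=\frac{2\mu}{\mu+2}$, so that $1<q<2$ and $q^*=\tilde q=2$. By (i) and
(ii), $N(q)\le\sqrt A$. By (iii), $N(p)\le\frac{p^*}2\sqrt A$ for $p\ge q$.
If $p<q$, then $\tilde p>2>q$, and so
$N(p)=N(\tilde p)\le\frac{p'}2\sqrt A$. Thus $N(p)\le c_p\sqrt A$ for all
$1<p<\mu$.

For general $\Psi\ge0$, apply this to $\Psi+\delta$. This inserts the factor
$e^{-\delta t}$ in the second integral of (\ref{formulas}). Let
$\delta\downarrow0$, and then approximate $0\le f\in L^p(M)$ from below by
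elements of $X$. Monotone convergence gives (\ref{B}) for $f\ge0$. For any
$f\in L^p(M)$ the integral therefore converges absolutely almost everywhere,
and (\ref{B}) follows from $|P_tf|\le P_t|f|$.

If $u\in W^{1,2}(M)$ and $H^{1/2}u\in L^p(M)$, taking $f=H^{1/2}u$ gives
(\ref{B'}). Fatou's lemma extends it to the $L^p$ closure. \qed

\Head{Proof of Theorem B2} By (\ref{AB}), Theorem B1 applies with $\Psi=1$
and a Sobolev constant at most $C\rho^2$. \qed

\section{Second order Sobolev inequalities}

\Head{Proof of Theorem C1} As in [Y], we use the first order estimate twice.
By density we may take $u$ smooth with zero normal derivative. Then $u$ lies
in the domain of $H$, so $u$ and $H^{1/2}u$ belong to $W^{1,2}(M)$. Since
$1<p^*<\mu$, (\ref{B'}) gives
\[
\|u\|_{(p^*)^*}\le c_{p^*}\sqrt A\,\|H^{1/2}u\|_{p^*}
\le c_{p^*}c_pA\,\|Hu\|_p ,
\]
and $(p^*)^*=\frac{\mu p}{\mu-2p}$. \qed

\Head{Proof of Theorem C2} The Ricci flow preserves the bound
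$R\ge-4\sigma$. By (\ref{flow}), Theorem C1 therefore applies with
$\Psi=\frac R4+\sigma+1$ and $A=\max\{A_0,B_0\}$. \qed

\section{The Bochner formula and $W^{1,p}$ Sobolev inequalities}

Theorems D1 and E1 are both cases of the following result.

\begin{theo}\label{main}
Let $(M,g)$ be complete and without boundary, and assume (\ref{S}). Let
$1<p<\mu$ and $k=\lceil p'/4\rceil$. Assume $Ric\ge-(a^2+V)g$, where $a\ge0$
is a constant and $V\ge0$ is a function with
$\|V\|_{\mu/2}\le\frac1{8kA}$. Then (\ref{D}) holds for all
$u\in W^{1,p}(M)$.
\end{theo}

Fix $\lambda>0$ with $\lambda^2>a^2+B/A$. Define exponents $q$ and $b$ by
\[
q'=\frac{4k\mu}{\mu-2},\qquad \frac1b=\frac1{q'}+\frac1\mu .
\]
Then $1<q<p$, because $q'>4k\ge p'$. Also $b=(q^*)'$, and $2<b<\infty$
because $\frac1b\le\frac14+\frac1{2\mu}$.

\begin{lem}\label{gradient}
For $v\in C_c^\infty(M)$, put $f=-\Delta v+\lambda^2v$ and
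$E=|\nabla v|^2+\lambda^2v^2$. Then
\[
\|\sqrt E\|_{q'}\le4k\sqrt A\,\|f\|_b .
\]
\end{lem}
\Pf The Bochner formula gives
$\frac12\Delta|\nabla v|^2\ge\langle\nabla v,\nabla\Delta v\rangle-(a^2+V)E$.
Also $\frac12\Delta v^2\ge v\Delta v$. Substituting $\Delta v=\lambda^2v-f$,
we find
\[
-\frac12\Delta E+\Big(\frac BA-V\Big)E
\le\langle\nabla v,\nabla f\rangle+\lambda^2vf .
\]
Multiply by $E^m$, where $m=2k-1$, and integrate by parts on both sides. The
functions $E$, $v$ and $f$ are smooth and compactly supported, so
\[
\frac m2\int_ME^{m-1}|\nabla E|^2+\int_M\Big(\frac BA-V\Big)E^{2k}
\le\int_ME^mf^2-m\int_ME^{m-1}f\langle\nabla E,\nabla v\rangle .
\]
Since $|f\langle\nabla E,\nabla v\rangle|\le Ef^2+\frac14|\nabla E|^2$, it
follows that
\[
\frac m4\int_ME^{m-1}|\nabla E|^2+\int_M\Big(\frac BA-V\Big)E^{2k}
\le2k\int_ME^mf^2 .
\]
Put $w=E^k\in C_c^\infty(M)$, so that $|\nabla w|^2=k^2E^{m-1}|\nabla E|^2$.
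Multiplying by $4kA$ and using $m\ge k$ and (\ref{S}), we obtain
\[
\|w\|_{2^*}^2\le A\|\nabla w\|_2^2+4kB\|w\|_2^2
\le8k^2A\int_ME^mf^2+4kA\int_MVw^2 .
\]
The last term is at most
$4kA\|V\|_{\mu/2}\|w\|_{2^*}^2\le\frac12\|w\|_{2^*}^2$, and we absorb it.
Finally, $\frac{4k-2}{q'}+\frac2b=1$, so H\"older's inequality gives
\[
\|\sqrt E\|_{q'}^{4k}=\|w\|_{2^*}^2\le16k^2A\int_ME^mf^2
\le16k^2A\,\|\sqrt E\|_{q'}^{4k-2}\|f\|_b^2 .
\]
Divide and take square roots. \qed

The next lemma is the only place where completeness is used. It is known
([Ya], [St]), and we include the short proof.

\begin{lem}\label{dense}
The functions $-\Delta v+\lambda^2v$, $v\in C_c^\infty(M)$, are dense in
$L^b(M)$.
\end{lem}
\Pf Put $r=b'\in(1,2)$, and let $h\in L^r(M)$ annihilate these functions. By
elliptic regularity $h$ is smooth and $\Delta h=\lambda^2h$. The weight
$\omega=(1+h^2)^{\frac{r-2}2}$ satisfies
\[
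h^2\omega\le|h|^r,\qquad
\langle\nabla(h\omega),\nabla h\rangle\ge(r-1)\omega|\nabla h|^2 .
\]
Fix $x_0\in M$. The function $\chi=(1-d(x_0,\cdot)/j)^+$ has compact support.
Testing the equation with $\chi^2h\omega$ gives
\[
\lambda^2\int_M\chi^2h^2\omega
\le\int_M\omega\Big(2\chi|h||\nabla\chi||\nabla h|-(r-1)\chi^2|\nabla h|^2\Big)
\le\frac{\|h\|_r^r}{(r-1)j^2}.
\]
Letting $j\to\infty$ shows that $h(x_0)=0$. Thus $h\equiv0$, and the
Hahn--Banach theorem applies. \qed

\Head{Proof of Theorem \ref{main}} Let $u\in W^{1,q}(M)$ be bounded, so that
$u\in L^{q^*}(M)$. With $v$ and $f$ as in Lemma \ref{gradient},
\[
\Big|\int_Muf\Big|
=\Big|\int_M\big(\langle\nabla u,\nabla v\rangle+\lambda^2uv\big)\Big|
\le\big(\|\nabla u\|_q+\lambda\|u\|_q\big)\,4k\sqrt A\,\|f\|_b .
\]
These $f$ are dense in $L^b(M)$, and $b'=q^*$. Hence
\[
\|u\|_{q^*}\le4k\sqrt A\,\big(\|\nabla u\|_q+\lambda\|u\|_q\big).
\]
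Applying this to $\min\{|u|,j\}$ extends it to all of $W^{1,q}(M)$. Now use
Theorem A1 with $p_0=q$, noting that $\theta\le p^*$, and let
$\lambda^2\downarrow a^2+B/A$. \qed

\Head{Proof of Theorems D1 and E1} For Theorem D1, and for Theorem E1 when
$\gamma=0$, take $V=0$. If $\gamma>0$, put
$\tau=(8kA)^{\frac\mu{2\epsilon}}\gamma^2$ and $V=V_0\,1_{\{V_0>\tau\}}$. Then
$Ric\ge-(c+\tau+V)g$ and
\[
\int_MV^{\frac\mu2}\le\tau^{-\epsilon}\int_MV_0^{\frac\mu2+\epsilon}
=(8kA)^{-\frac\mu2}.
\]
So Theorem \ref{main} applies with $a=\sqrt c+\sqrt\tau$. \qed

\Head{Proof of Theorems D2 and E2} Insert (\ref{AB}) into Theorems D1 and
E1. \qed

\end{document}
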